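# Short proofs of the reverse characterisations of model uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebrich, Maggis and Svindland characterised the sets of probability measures for which the bipolar theorem, aggregation, the Fatou representation of risk measures and the Kreps–Yan theorem hold quasi-surely. We give short, self-contained proofs of all four characterisations. The bipolar theorem follows from two elementary lemmas, and its only functional-analytic input is separation in a Hilbert space. The same lemmas lead to the other three results. Our proof of the Fatou representation avoids the Krein–Šmulian theorem and removes the hypothesis of Dedekind completeness.

## 1. Setting and statement

Let $\mathcal P$ be a nonempty set of probability measures on $(\Omega,\mathcal F)$. Subsets of $\Omega$ are measurable unless stated otherwise. A set is *polar* if it is null for every $P\in\mathcal P$, and *quasi-surely* (q.s.) means outside a polar set. The family $\mathcal P$ is *dominated* if there is a probability measure whose null sets are all polar.

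Let $L^0$ be the space of real random variables modulo q.s. equality, with the q.s. order. Let $L^\infty$ be its bounded part, with the q.s. supremum norm. For a net, $X_\alpha\uparrow X$ means that the net increases and has least upper bound $X$. A net *order converges* to $X$ if $|X_\alpha-X|\le Y_\alpha$ for some net $Y_\alpha\downarrow0$.

Let $\mathcal M$ be the set of finite positive measures vanishing on polar sets, and write $\mu(X)=\int X\,d\mu$. Call $\mu\in\mathcal M$ *faithful on* $A$ if every $\mu$-null subset of $A$ is polar. Call $\mu$ *supported* if it is faithful on a set $S_\mu$ with $\mu(S_\mu^c)=0$. We write

- $\mathcal S$ for the set of supported measures in $\mathcal M$;
- $\mathcal S_1$ for the probability measures in $\mathcal S$;
- $sca$ for the signed measures $\mu$ with $|\mu|\in\mathcal S$, with the total variation norm.

The family $\mathcal P$ is *of class (S)* if some subset of $\mathcal S_1$ has the same polar sets as $\mathcal P$. Equivalently, every non-polar set is charged by some $\mu\in\mathcal S$.

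The main result of [LMS] consists of four equivalences, listed in its introduction. They correspond to Theorems A–D below.

### The bipolar theorem

A set $C\subset L^0_+$ is *solid* if $0\le Y\le X\in C$ implies $Y\in C$. Put
$$B_\mu=\{X\in L^0_+:\mu(X)\le1\},\qquad C^\diamond=\{\mu\in\mathcal M: C\subset B_\mu\},$$
and consider the properties
$$\text{(BS1) } C\text{ is order closed};\qquad \text{(BS2) } C=\bigcap_{\mu\in C^\diamond}B_\mu;\qquad \text{(BS3) } C=\bigcap_{\mu\in C^\diamond\cap\mathcal S}B_\mu .$$

**Theorem A** ([LMS, Theorem 4.2]).

1. $\mathcal P$ is of class (S) if and only if (BS1) and (BS3) are equivalent for all nonempty convex solid $C\subset L^0_+$.
2. $\mathcal S=\mathcal M$ if and only if (BS1) and (BS2) are equivalent for all such $C$.

### Duality and aggregation

Let $\mathcal R$ be a set of probability measures with the same polar sets as $\mathcal P$. An *aggregator* of a family $(X^Q)_{Q\in\mathcal R}$ in $L^0$ is an $X\in L^0$ with $X=X^Q$ $Q$-a.s. for every $Q$. The family is *consistent* if every two-element subfamily has an aggregator. We say that $\mathcal R$ *admits aggregation* if every consistent family has an aggregator.

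A vector lattice $E$ is *Dedekind complete* if every nonempty set that is bounded above has a supremum. Its space of order bounded, order continuous functionals is denoted by $E_n^\sim$.

**Theorem B** ([LMS, Theorem 5.3 and §5.2], with (8) added). The following are equivalent.

1. $\mathcal P$ is of class (S) and $L^\infty$ is Dedekind complete.
2. The canonical map $L^\infty\to sca^*$ is an isometric isomorphism.
3. $L^\infty$ is the dual of a normed vector lattice.
4. $L^\infty$ is the dual of a Banach lattice.
5. The canonical map $L^\infty\to((L^\infty)^\sim_n)^\sim_n$ is bijective.
6. $L^\infty$ is Dedekind complete and carries an order continuous, locally convex-solid Hausdorff topology.
7. Some $\mathcal R$ with the same polar sets as $\mathcal P$ admits aggregation.
8. $L^\infty$ is linearly isometric to the dual of a normed space.

### The Fatou representation

A *risk measure* is a convex increasing map $\rho:L^\infty\to\mathbb R$ with $\rho(X+m)=\rho(X)+m$ for $m\in\mathbb R$. It has the *Fatou property* if $\rho(X)\le\liminf\rho(X_\alpha)$ whenever $X_\alpha$ order converges to $X$ in $L^\infty$. It is *representable* if
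$$\rho(X)=\sup_{Q\in\mathcal S_1}\big(Q(X)-\beta(Q)\big),\qquad X\in L^\infty,$$
for some $\beta:\mathcal S_1\to\mathbb R\cup\{\infty\}$ that is bounded below.

**Theorem C** (strengthening [LMS, Theorem 5.12]). $\mathcal P$ is of class (S) if and only if the Fatou property and representability are equivalent for all risk measures.

### The Kreps–Yan property

Let $\mathcal X\supset L^\infty$ be an ideal of $L^0$ with a locally convex-solid Hausdorff topology. It has the *Kreps–Yan property* if, for every convex cone $K\supset-\mathcal X_+$ with $\overline K\cap\mathcal X_+=\{0\}$, some strictly positive continuous linear functional is nonpositive on $K$.

**Theorem D** ([LMS, Corollaries 5.8 and 5.9]). If $\mathcal X$ has the Kreps–Yan property, then $\mathcal P$ is dominated. The converse holds if the topology comes from a lattice norm.

## 2. Earlier proofs and what is new

**Theorem A.** The dominated case is due to Brannath and Schachermayer [BS], with a refinement by Kupper and Svindland [KS]. Gao and Munari [GM] proved a quasi-sure version under a duality hypothesis. The proof in [LMS] has two substantial inputs.

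- The identity $sca=(L^\infty)_n^\sim$ is proved in [LMS, Proposition B.3] using the Dedekind completion, extension of functionals to it, and the theory of carriers.
- Order closed convex solid sets are weakly closed. This comes from [GM] and rests on the theory of locally solid topologies [AB, Theorems 2.33 and 4.20].

Langner and Svindland [LS] later gave another route. They lift the dominated bipolar theorem through their theory of $\mathcal P$-sensitive sets, and refer to [LMS] for the identity above.

Section 3 uses neither input, and does not assume the dominated bipolar theorem. The support of a measure is found directly, as a set of maximal measure on which it is faithful. Separation then takes place in a single space $L^2(\mu)$. Truncating and separating in a Lebesgue space is a familiar device in the dominated case (see [GM]), and the passage to a positive part also occurs in [LMS].

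**Theorem B.** The proof in [LMS] uses results of Luschgy and Mussmann on statistical experiments, duality for localisable measures, and a characterisation of perfect lattices. The aggregation statement is quoted from the literature. Klein and Köstenberger [KK] recently gave a direct proof of a duality theorem for their Hahn-localizable families.

We use the usual gluing of local densities in one direction. In the other we use the fact that balls of $L^\infty$ are order intervals. Condition (8) goes back to Grothendieck [G], and the compactness argument is the one familiar from Sakai's theorem [S].

**Theorem C.** The dominated case goes back to Delbaen [D]. In [LMS] the space $L^\infty$ is assumed to be a dual space, so that the Krein–Šmulian theorem applies. By Theorem B, this assumption includes Dedekind completeness. To my knowledge, sufficiency of class (S) alone is new. Our successive approximation is modelled on the usual proofs of the open mapping and Krein–Šmulian theorems.

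**Theorem D.** For the converse, [LMS] quotes Rokhlin's theorem [R]. We follow his plan of finding an equivalent measure and then a functional above it. Lemma 2 supplies the measure.

**Tools.** We use basic measure theory, the Hahn–Banach and Banach–Alaoglu theorems, and the fact that the order dual of a Banach lattice equals its norm dual. Theorem C also uses the following standard result.

> **Minimax theorem** (Kneser, Fan [F]). Let $K$ be a nonempty compact convex set in a Hausdorff topological vector space and $D$ a nonempty convex set. If $F:K\times D\to\mathbb R$ is convex and continuous in the first variable and concave in the second, then $\min_K\sup_DF=\sup_D\min_KF$.

## 3. Proof of Theorem A

We record three immediate consequences of the definitions.

**(R1)** Let $\mu\in\mathcal S$. On $S_\mu$, "$\mu$-a.e." and "q.s." mean the same thing. We therefore regard $L^p(\mu)$ as a subspace of $L^0$ consisting of functions that vanish off $S_\mu$. If $0\le h\in L^1(\mu)$, then $h\mu$ is supported by $\{h>0\}$. A countable sum of supported measures, if it has finite mass, is supported by the union of their supports.

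**(R2)** Suprema are local: if $X=\sup X_\alpha$ and every $X_\alpha\le U$ q.s. on $A$, then $X\le U$ q.s. on $A$. Indeed, $U1_A+X1_{A^c}$ is an upper bound.

**(R3)** A solid set $C$ is order closed if and only if $C\ni X_\alpha\uparrow X$ implies $X\in C$. Indeed, if $X_\alpha\ge0$ and $|X_\alpha-X|\le Y_\alpha\downarrow0$, then $X_\alpha\ge(X-Y_\alpha)^+\uparrow X$.

**Lemma 1.** For $\mu\in\mathcal M$ the following are equivalent:

- (a) $\mu$ is supported;
- (b) $\mu(X_\alpha)\uparrow\mu(X)$ whenever $0\le X_\alpha\uparrow X$;
- (c) statement (b) holds for indicator functions.

By (R3) and scaling, (b) says exactly that $B_\mu$ is order closed.

*Proof.* (a)⇒(b). Choose $\alpha_1\le\alpha_2\le\cdots$ along which $\mu(\arctan X_\alpha)$ tends to its supremum $s$, and put $Z=\lim_nX_{\alpha_n}$. Since the net is directed, for each $\alpha$ we have
$$\mu(\arctan(X_\alpha\vee Z))\le s=\mu(\arctan Z).$$
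So $X_\alpha\le Z$ holds $\mu$-a.e., and hence q.s. on $S_\mu$. By (R2), $X\le Z$ on $S_\mu$. Thus $\mu(X)\le\mu(Z)=\lim_n\mu(X_{\alpha_n})$.

(b)⇒(c) is trivial.

(c)⇒(a). The sets on which $\mu$ is faithful are closed under countable unions, so one of them, $S$, has maximal measure. We claim that $1_N\uparrow1_{S^c}$ as $N$ runs through the $\mu$-null subsets of $S^c$.

Let $U$ be an upper bound of these indicators, and put $A=S^c\cap\{U<1\}$. A null set $N\subset A$ is polar, because $1\le U<1$ q.s. on $N$. So $\mu$ is faithful on $A$. Maximality of $S$ gives $\mu(A)=0$, so $A$ is polar and $U\ge1_{S^c}$. This proves the claim, and (c) gives $\mu(S^c)=0$. ∎

**Lemma 2.** Let $C\subset L^0_+$ be nonempty, convex and solid. Let $\mu\in\mathcal S$, and let $0\le X\in L^2(\mu)$ satisfy $\nu(X)\le1$ for all $\nu\in C^\diamond\cap\mathcal S$. Then $X$ is the q.s. limit of an increasing sequence in $C$.

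*Proof.* The set $C\cap L^2(\mu)$ is convex and contains $0$. Suppose that $X$ is not in its $L^2(\mu)$-closure. Then there is $h\in L^2(\mu)$ with
$$\mu(hY)\le1<\mu(hX)\qquad\text{for all }Y\in C\cap L^2(\mu).$$
Put $\nu=h^+\mu\in\mathcal S$. For any $Y\in C$, the function $(Y\wedge n)1_{\{h>0\}}$ lies in $C\cap L^2(\mu)$, so $\nu(Y\wedge n)\le1$. Letting $n\to\infty$ gives $\nu\in C^\diamond$. But $\nu(X)\ge\mu(hX)>1$, a contradiction.

Hence some sequence $Y_n\in C\cap L^2(\mu)$ converges to $X$ $\mu$-a.e., and so q.s. by (R1). The functions $\inf_{m\ge n}Y_m$ lie in $C$ and increase to $X$. ∎

**Proof of Theorem A.** (1) By Lemma 1, (BS3) always implies (BS1).

Assume class (S) and (BS1). Let $X\ge0$ satisfy $\nu(X)\le1$ for all $\nu\in C^\diamond\cap\mathcal S$. By Lemma 2,
$$(X\wedge n)1_{S_\mu}\in C\qquad(n\in\mathbb N,\ \mu\in\mathcal S).$$
This family is directed upwards by (R1). If $U$ is an upper bound, then $\{U<X\}$ is null for every $\mu\in\mathcal S$, and hence polar. So the family has supremum $X$, and $X\in C$. This is (BS3).

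Conversely, suppose that (BS3) holds for the order closed set $C=\{0\}$. If $A$ is non-polar, then $1_A\notin C$, so some $\mu\in\mathcal S$ charges $A$. Thus $\mathcal P$ is of class (S).

(2) If $\mathcal S=\mathcal M$, then $\mathcal P\subset\mathcal S$ is of class (S) and (BS2) coincides with (BS3), so (1) applies. Conversely, for $\mu\in\mathcal M$ the set $B_\mu$ satisfies (BS2), since $\mu\in B_\mu^\diamond$. By hypothesis it is order closed, so $\mu\in\mathcal S$ by Lemma 1. ∎

## 4. Proof of Theorem B

A supremum in $L^\infty$ is also a supremum in $L^0$, so Lemma 1 applies to nets in $L^\infty$. Call a linear functional $\phi$ on $L^\infty$ *normal* if $X_\alpha\uparrow X$ implies $\phi(X_\alpha)\to\phi(X)$.

**Lemma 3.** The space of normal functionals equals both $sca$ and $(L^\infty)^\sim_n$. If it separates points, then $\mathcal P$ is of class (S).

*Proof.* Elements of $sca$ are order bounded, and they are order continuous by Lemma 1. Order continuous functionals are normal.

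Let $\phi$ be normal. Then $\mu(A)=\phi(1_A)$ is a finite signed measure vanishing on polar sets. Approximation from below by simple functions shows that $\phi$ is integration against $\mu$. For a Hahn set $H$ of $\mu$,
$$|\mu|(X)=\phi(X1_H)-\phi(X1_{H^c}).$$
So $|\mu|$ is normal by (R2), and supported by Lemma 1. Finally, $\mu(A)\ne0$ implies $|\mu|(A)>0$, which gives the last assertion. ∎

**(1)⇒(7), with $\mathcal R=\mathcal S_1$.** Let $(X^Q)$ be consistent. After applying a homeomorphism $\mathbb R\to(0,1)$, we may assume that all $X^Q$ take values in $(0,1)$. Put
$$X=\sup_Q X^Q1_{S_Q}.$$
Consistency gives $X^R=X^Q$ q.s. on $S_R\cap S_Q$. By (R2), $X=X^Q$ q.s. on $S_Q$. Class (S) then gives $0<X<1$ q.s., so the homeomorphism can be undone.

**(7)⇒(8), and (1)⇒(2).** Let $E_{\mathcal R}$ be the space of finite signed measures that are absolutely continuous with respect to some finite sum $\mu$ of members of $\mathcal R$, with the total variation norm. The canonical map $L^\infty\to E_{\mathcal R}^*$ is isometric, because for $t<\|X\|$ some $Q\in\mathcal R$ charges $\{|X|>t\}$.

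Let $\xi\in E_{\mathcal R}^*$. For each finite sum $\mu$, the duality $L^1(\mu)^*=L^\infty(\mu)$ gives a function $X^\mu$ with
$$|X^\mu|\le\|\xi\|,\qquad \xi(h\mu)=\mu(hX^\mu)\quad(h\in L^1(\mu)).$$
If $Q$ is a summand of $\mu$, then $X^\mu=X^Q$ $Q$-a.s. So $(X^Q)_{Q\in\mathcal R}$ is consistent. Its aggregator is q.s. bounded and represents $\xi$. Hence $L^\infty=E_{\mathcal R}^*$, which is (8). Under (1) we may take $\mathcal R=\mathcal S_1$, and then $E_{\mathcal R}=sca$ by (R1).

**(2)⇒(4)⇒(3)⇒(8).** We only need $sca$ to be a Banach lattice. By (R1) it is an ideal in the finite signed measures. It is closed, because $\mu_n\to\mu$ implies $|\mu|\ll\sum2^{-n}|\mu_n|$.

**(8)⇒(1).** Every order interval $[Y,Y+s]$ with constant $s\ge0$ is a closed ball, and so is weak\* compact.

Let $(X_\alpha)$ be increasing and bounded above. Passing to a tail, assume $\|X_\alpha\|\le r$. Let $X$ be any weak\* cluster point. For each $\alpha$ the net is eventually in $[X_\alpha,X_\alpha+2r]$, so $X\ge X_\alpha$. For each upper bound $U$ the net lies in $[U-\|U\|-r,\,U]$, so $X\le U$. Thus $X=\sup X_\alpha$.

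By compactness a cluster point exists. Since it is unique, the net converges weak\* to its supremum. So $L^\infty$ is Dedekind complete and every element of the predual is normal. The predual separates points, so Lemma 3 gives class (S).

**(1)⇔(6).** Under (1), the seminorms $X\mapsto\mu(|X|)$, $\mu\in\mathcal S$, define the required topology, by Lemma 1. Under (6), the continuous linear functionals are normal and separate points, so Lemma 3 applies.

**(2)⇔(5).** If $\mu_\alpha\downarrow0$ in $sca$, then $\|\mu_\alpha-\mu_\gamma\|=\mu_\alpha(\Omega)-\mu_\gamma(\Omega)$ for $\alpha\le\gamma$. So the net is Cauchy and converges in norm to its infimum $0$. Hence $sca^\sim_n=sca^*$.

By Lemma 3, (5) therefore says that $L^\infty\to sca^*$ is bijective. Injectivity gives class (S), and then the map is isometric, as shown above. ∎

## 5. Proof of Theorem C

As in (R3), the Fatou property of a risk measure means that $X_\alpha\uparrow X$ implies $\rho(X_\alpha)\uparrow\rho(X)$. By Lemma 1, representable risk measures have it.

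The risk measure $\rho(X)=\inf\{m\in\mathbb R:X\le m\}$ has the Fatou property. Suppose that it is representable and that no $Q\in\mathcal S_1$ charges $A$. Then $\rho(1_A)=\rho(0)=0$, so $A$ is polar. Hence class (S) is necessary.

Now assume class (S), and let $\rho$ be any risk measure with the Fatou property. For $M>0$ and $Q\in\mathcal S_1$ put
$$\beta_M(Q)=\sup_{0\le Y\le M}\big(Q(Y)-\rho(Y)\big).$$
This is a finite convex function of $Q$, and $\beta_M\ge-\rho(0)$.

**Step 1.** *For all $X\in L^\infty$ and $M>0$, we have $\rho(X)\le\sup_{Q\in\mathcal S_1}(Q(X)-\beta_M(Q))$.*

Fix $t<\rho(X)$ and $r\ge\max\{\|X-t\|,\,M+|\rho(0)|\}$. The set
$$C=\{Z:0\le Z\le2r,\ \rho(Z)\le r\}$$
is convex, solid and order closed. It contains $Y-\rho(Y)+r$ whenever $0\le Y\le M$. It does not contain the nonnegative function $X-t+r$.

Theorem A gives a supported measure separating this function from $C$. Normalising it, we obtain $Q\in\mathcal S_1$ with $Q(Y)-\rho(Y)<Q(X)-t$ whenever $0\le Y\le M$. Thus $Q(X)-\beta_M(Q)\ge t$.

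**Step 2.** *If $\beta_M(Q)<0$, there is $R\in\mathcal S_1$ with $\beta_{2M}(R)<0$ and $\|R-Q\|\le2\rho(0)/M$.*

The set $K=\{X\in L^\infty(Q):0\le X\le M\}$ is convex and weak\* compact. On $K\times\mathcal S_1$ define
$$F(X,R)=R(X)-Q(X)-\beta_{2M}(R).$$
This is concave in $R$ and affine in $X$. It is weak\* continuous in $X$, because $R\ll Q$ on $S_Q$. By Step 1, for all $X\in K$,
$$\sup_RF(X,R)\ge\rho(X)-Q(X)\ge-\beta_M(Q)>0.$$
The minimax theorem gives a single $R$ with $F(X,R)>0$ for all $X\in K$. Take $X=M1_{H\cap S_Q}$, where $H$ is the positive Hahn set of $Q-R$. This gives
$$\tfrac M2\|Q-R\|+\beta_{2M}(R)<0.$$
Both assertions follow, since $\beta_{2M}(R)\ge-\rho(0)$.

**Step 3.** *If $\rho(0)>0$, some $Q\in\mathcal S_1$ satisfies $Q(Y)\le\rho(Y)$ for all $Y\in L^\infty$.*

Step 1 with $X=0$ gives $Q_0$ with $\beta_1(Q_0)<0$. Step 2 then gives a sequence $Q_n$ with
$$\beta_{2^n}(Q_n)<0,\qquad\|Q_{n+1}-Q_n\|\le2^{1-n}\rho(0).$$
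Its norm limit $Q$ is supported, since $Q\ll\sum2^{-n}Q_n$. For $Y\in L^\infty_+$ we have $Q_n(Y)<\rho(Y)$ for large $n$, so $Q(Y)\le\rho(Y)$. Adding constants extends this to all $Y\in L^\infty$.

**Conclusion.** Put $\beta(Q)=\sup_{Y\in L^\infty}(Q(Y)-\rho(Y))\ge-\rho(0)$. Then $Q(X)-\beta(Q)\le\rho(X)$ for all $Q$ and $X$. Given $t<\rho(X)$, apply Step 3 to the risk measure $Y\mapsto\rho(X+Y)-t$. The resulting $Q$ satisfies $Q(X)-\beta(Q)\ge t$. So $\rho$ is representable. ∎

**Recovering [LMS, Theorem 5.12].** That theorem assumes that $L^\infty$ is the dual of a normed space. Its first part deduces $sca^*=L^\infty$ from a further hypothesis on risk measures. The implication (8)⇒(2) of Theorem B gives this without the further hypothesis. Its second part says that $sca^*=L^\infty$ makes the Fatou property equivalent to representability. This follows from (2)⇒(1) and Theorem C.

**Theorem C is strictly stronger.** The Dirac measures on the Borel sets of $[0,1]$ form a family of class (S), so Theorem C applies. Here $L^\infty$ is not Dedekind complete. Indeed, for a non-Borel set $V$, a supremum of $\{1_{\{\omega\}}:\omega\in V\}$ would have to equal $1_V$, by (R2).

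## 6. Proof of Theorem D

We use a form of the exhaustion argument of Halmos and Savage [HS].

**Lemma 4.** Let $\emptyset\ne\mathcal N\subset\mathcal M$ be closed under countable convex combinations. Let $m:\mathcal F\to[0,\infty)$ be finitely additive, and suppose that its null sets are polar. Then some $\nu\in\mathcal N$ dominates every member of $\mathcal N$.

*Proof.* Put $a(\nu)=\max\{m(N):\nu(N)=0\}$. The maximum is attained at a countable union. Mixing a minimising sequence gives $\nu\in\mathcal N$ that minimises $a$.

Given $\nu'\in\mathcal N$, let $N$ attain $a((\nu+\nu')/2)$. If $\nu(A)=0$, then $m(A\cup N)\le a(\nu)\le m(N)$. So $A\setminus N$ is polar, and $\nu'(A)=0$. ∎

**Necessity.** The cone $K=-\mathcal X_+$ is closed, since the lattice operations are continuous. The Kreps–Yan property therefore gives a strictly positive functional $\xi$. Apply Lemma 4 to the countable convex hull of $\mathcal P$, with $m(A)=\xi(1_A)$.

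**Sufficiency.** Apply Lemma 4 to the same hull, with $m$ a dominating measure. This gives a probability $P$ whose null sets are exactly the polar sets, so $P$ is supported by $\Omega$.

Given a cone $K$ as in the definition, put $p(X)=\operatorname{dist}(X,K)$. The function $p$ is sublinear, increasing, bounded by the norm, and strictly positive on $\mathcal X_+\setminus\{0\}$. The set $C=\{Y\in\mathcal X_+:p(Y)\le1\}$ is convex and solid. By homogeneity, every $\nu\in C^\diamond$ satisfies $\nu\le p$ on $\mathcal X_+$. In particular $\nu(\Omega)\le p(1)$, so $C^\diamond$ is closed under countable convex combinations.

We claim that every non-polar set $A$ is charged by some $\nu\in C^\diamond$. Otherwise Lemma 2, applied to $(n+1)1_A$, gives $Y_n\in C$ with
$$P(A\cap\{Y_n<n\})<2^{-n}P(A)\qquad(n\ge1).$$
Then $B=A\cap\bigcap_n\{Y_n\ge n\}$ is non-polar, but $p(1_B)\le1/n$ for all $n$. This contradicts the strict positivity of $p$.

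By the claim and Lemma 4, some $\nu\in C^\diamond$ is equivalent to $P$. Define
$$q(X)=\inf_{Z\in\mathcal X_+}\big(p(X+Z)-\nu(Z)\big).$$
Since $\nu(Z)\le p(Z)\le p(X+Z)+p(-X)$, the function $q$ is finite. It is also sublinear, so Hahn–Banach gives a linear $\xi\le q$.

From $\xi\le p$ we see that $\xi$ is continuous and nonpositive on $K$. From $\xi(-Z)\le q(-Z)\le-\nu(Z)$ for $Z\in\mathcal X_+$ we see that $\xi$ is strictly positive. ∎
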